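\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage[hmargin=3.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{qsnonum}{Question}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\id{\mathrm{id}}
\def\cC{\mathcal{C}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Centralizers of generic conservative homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
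Smale asked whether a typical dynamical system commutes only with its own iterates. We settle the conservative $C^0$ case of this question. On a closed connected manifold of dimension at least two, a generic volume-preserving homeomorphism commutes with no volume-preserving homeomorphism other than its powers. The same holds for a generic Hamiltonian homeomorphism of a closed connected symplectic manifold.

We also show that the answer changes when the generic map is taken in the $C^\infty$-topology. On each of these manifolds there is a non-empty open set of volume-preserving diffeomorphisms, each of which commutes with continuum many volume-preserving homeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Problem 12 on Smale's list \cite{Sm} asks whether every diffeomorphism of a compact manifold can be approximated by diffeomorphisms that commute only with their iterates. Such maps are said to have \emph{trivial centralizer}. Positive answers were obtained by Kopell on the circle \cite{Kop} and by Palis and Yoccoz for hyperbolic systems \cite{PY}. Bonatti, Crovisier and Wilkinson proved that $C^1$-generic diffeomorphisms have trivial centralizer, also in the volume-preserving and symplectic settings \cite{BCW1,BCW2}. In these results the commuting map is differentiable, and its derivative is the main tool.

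Let $M$ be a closed connected smooth manifold of dimension at least two, and let $\mu$ be a probability measure with smooth positive density. Denote by $\Homeo(M,\mu)$ the group of homeomorphisms that preserve $\mu$, with the $C^0$-topology. If $M$ is symplectic and $\mu$ is its normalized volume, this group contains the closures $\overline{\Ham}(M)$ and $\overline{\Symp}(M)$ of the groups of Hamiltonian and of symplectic diffeomorphisms. Throughout the paper $G$ stands for any one of
\[
\Homeo(M,\mu),\qquad \overline{\Symp}(M),\qquad \overline{\Ham}(M).
\]
These are Polish groups. A property is \emph{generic} if it holds on a countable intersection of open dense sets. In this setting Smale's problem reads as follows.

\begin{qsnonum}
Does a generic element of $G$ have trivial centralizer in $\Homeo(M,\mu)$?
\end{qsnonum}

Ergodic theory suggests a negative answer. Generic conservative homeomorphisms share the generic ergodic properties of measure-preserving transformations \cite{AP}, and a generic measure-preserving transformation has roots of all orders \cite{King2} and even lies in a flow \cite{RS}. The results in the positive direction that we know of concern only flows. Bonomo and Varandas \cite{BV} showed that in dimension at least five an open dense set of conservative homeomorphisms isotopic to the identity consists of maps that are not time-one maps. On surfaces, Brandenbursky and Khanevsky \cite{BK} found a $C^0$-stable obstruction to lying in a flow.

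We answer the question affirmatively, in a stronger form. Call a homeomorphism $g$ of $M$ \emph{singular} if $g_*\mu$ and $\mu$ are mutually singular. Elements of $\Homeo(M,\mu)$ and diffeomorphisms are never singular.

\begin{thm}\label{T:main}
A generic $f\in G$ has infinite order and has the following properties.
\begin{enumerate}[(i)]
\item If a homeomorphism $g$ is not singular and $gf^ag^{-1}=f^b$ for non-zero integers $a,b$, then $a=b$ and $g$ is a power of $f$.
\item No non-trivial continuous flow on $M$ commutes with $f$.
\end{enumerate}
In particular, the centralizer of $f$ in $\Homeo(M,\mu)$ is $\{f^n\}_{n\in\ZZ}$. In this group $f$ has no roots of order two or more and is not conjugate to its inverse.
\end{thm}

Next we keep the same class of commuting maps and perturb $f$ in the $C^\infty$-topology. Generic centralizers are then no longer trivial.

\begin{thm}\label{T:smooth}
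There is a non-empty open subset of $\Diff^\infty(M,\mu)$ each of whose elements has a non-discrete centralizer of cardinality continuum in $\Homeo(M,\mu)$. If $M$ is an oriented surface, this conclusion holds for every $f\in\Diff^\infty(M,\mu)$ with an elliptic periodic point satisfying Moser's twist condition.
\end{thm}

The proof of Theorem~\ref{T:main}(ii) uses a construction from \cite{BK}. It is a disc that is displaced by the map and whose return map has a fixed point inside and none on the boundary. This situation is $C^0$-stable, and a commuting flow cannot carry the fixed point out of the disc. We use a hyperbolic version of this disc, which gives Theorem~\ref{T:main}(ii) and shows that the powers of $f$ form a discrete group. To trap a single commuting map, rather than a flow, we use a long periodic tower with a prescribed itinerary. This step is a uniform analogue of King's weak closure theorem \cite{King1}, and it uses periodic approximation in the manner of Lax and Alpern, see \cite{AP}.

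Another construction of \cite{BK} rests on the fact that a map making a full turn on an invariant annulus commutes with everything supported there. Near a KAM circle, suitable powers of $f$ make \emph{almost} a full turn. We show that this suffices to pass continuously from one power of $f$ to another, which proves Theorem~\ref{T:smooth}.

The commuting maps in Theorem~\ref{T:smooth} are only shown to be continuous. We make no claim about Smale's problem for smooth centralizers.

\section{Local perturbations and invariant tori}\label{S:Tools}

Fix a Riemannian distance $d$ on $M$. For maps $f,g\colon M\to M$ put
\[
d(f,g)=\sup_x d(fx,gx),\qquad w_g(\delta)=\sup\{d(gx,gy): d(x,y)\le\delta\}.
\]
Let $U\subset M$ be an open ball. If $G=\Homeo(M,\mu)$, a \emph{local map in $U$} is a volume-preserving diffeomorphism compactly supported in $U$. In the symplectic cases it is the time-one map of a Hamiltonian compactly supported in $U$. Local maps belong to $G$ and act transitively on $U$. We use three known results.

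\textbf{Rearrangement} (\cite{AK} for volume forms, the Basic Lemma of \cite{Kat} for symplectic forms). Let $F_1,\dots,F_s$ and $F'_1,\dots,F'_s$ be two families of pairwise disjoint compact subsets of $U$ with $\mu(F_i)=\mu(F'_i)$. For every $\eta>0$ there is a local map $S$ in $U$ such that $\mu(SF_i\,\triangle\,F'_i)<\eta$ for all $i$.

\textbf{Local modification} (see \cite{DF,Gui}). A germ at $0\in\RR^n$ of a homeomorphism that preserves $0$, the orientation and the volume is the germ of a volume-preserving homeomorphism supported in an arbitrarily small ball. This follows from the annulus theorem and the Oxtoby--Ulam theorem.

\textbf{Invariant tori.} Put $\TT=\RR^{\dim M-1}/\ZZ^{\dim M-1}$ and denote by $\|\cdot\|$ the flat distance to $0$ in $\TT$. Fix an embedded collar $\TT\times[0,1]\subset M$. A \emph{KAM family} for $f\in\Homeo(M,\mu)$ is an uncountable family $\cC$ of pairwise disjoint graphs of continuous functions $\TT\to(0,1)$ such that:
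\begin{itemize}
\item each $C\in\cC$ is the image of a Lipschitz embedding $\psi_C\colon\TT\to M$ satisfying $f\psi_C(\theta)=\psi_C(\theta+\rho_C)$, where the multiples of $\rho_C$ are dense in $\TT$;
\item $f$ preserves the part of the collar between any two graphs of $\cC$.
\end{itemize}
An elliptic point $p$ of period $q$ of a smooth area-preserving map $f$ satisfies \emph{Moser's twist condition} if its multipliers are not roots of unity of order at most four and its first Birkhoff coefficient is non-zero. Then $f^q$ has a KAM family in every neighbourhood of $p$ \cite{Mos,Pos}. Having such a point is an open condition, and every surface carries maps that satisfy it.

In dimension at least three there is a non-empty open subset of $\Diff^\infty(M,\mu)$ whose elements have a positive measure family of smooth invariant graphs in a collar, with dynamics smoothly conjugate to Diophantine translations. This is due to Cheng--Sun, Herman and Xia \cite{CS,Yoc,Xia}. These graphs form a KAM family.

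\section{Proof of Theorem~\ref{T:smooth}}\label{S:Smooth}

\subsection{Step maps}

Let $\cC$ be a KAM family for $f$. Passing to an uncountable subfamily, we assume that all $\psi_C$ are $K$-Lipschitz for some $K\ge1$. Then
\begin{equation}\label{E:lip}
d(f^{m}x,f^{m'}x)\le K\|(m-m')\rho_C\|\qquad\text{for } x\in C,\ m,m'\in\ZZ.
\end{equation}
The graphs are linearly ordered by their height over $0\in\TT$. For $C<C'$ denote by $[C,C')$ the region between them, with $C$ included and $C'$ excluded. It is $f$-invariant.

After discarding countably many graphs we may assume the following.

\begin{quote}
$(*)$ For every $C\in\cC$ there are graphs $C_n>C$ in $\cC$ with $\psi_{C_n}\to\psi_C$ uniformly.
\end{quote}

Indeed, a subset of $\RR$ has only countably many points with at most countably many of its points above them. Apply this to the heights of the graphs whose parametrizations lie in a given element of a countable basis of $C^0(\TT,M)$, and discard all the exceptional graphs obtained in this way. Every remaining graph then satisfies $(*)$.

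In the situation of $(*)$ the regions $[C,C_n)$ shrink to $C$. Also $\rho_{C_n}\to\rho_C$, because every limit point $\rho$ of this sequence satisfies $\psi_C(\theta+\rho)=f\psi_C(\theta)$.

A \emph{step map} is given by graphs $C_1<\dots<C_r$ and integers $m_0,\dots,m_r$ with $m_0=m_r=0$. It equals $f^{m_i}$ on $[C_i,C_{i+1})$ for $1\le i<r$, and it is the identity elsewhere. A step map $u$ is a $\mu$-preserving Borel bijection commuting with $f$. Its inverse is the step map with exponents $-m_i$. The \emph{jump} of $u$ at $C_i$ is
\[
\|(m_i-m_{i-1})\rho_{C_i}\|.
\]
By \eqref{E:lip}, if all jumps are less than $\varepsilon$, then the oscillations of $u$ and $u^{-1}$ at every point are at most $K\varepsilon$.

\subsection{Construction of commuting homeomorphisms}

\begin{lem}\label{L:refine}
Let $u$ be a step map with graphs $C_1<\dots<C_r$ and jumps less than $\varepsilon$. Let $C_i'>C_i$ be graphs in $\cC$ and let $\varepsilon'>0$. There is a step map $v$ with jumps less than $\varepsilon'$ such that
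\[
d(u,v)\le K\varepsilon,\qquad d(u^{-1},v^{-1})\le K\varepsilon .
\]
All graphs of $v$ lie in $\bigcup_i[C_i,C_i')$, and $v=u$ outside this set.
\end{lem}

\begin{proof}
We modify $u$ just above each graph $C=C_i$. Put $m=m_{i-1}$ and $m'=m_i$. The points $m\rho_C$ and $m'\rho_C$ are joined in $\TT$ by a segment shorter than $\varepsilon$. Since the multiples of $\rho_C$ are dense, there are integers $m=n_0,n_1,\dots,n_s=m'$ with
\[
\|(n_l-m')\rho_C\|<\varepsilon,\qquad \|(n_l-n_{l-1})\rho_C\|<\varepsilon'.
\]
By \eqref{E:lip} and continuity, the inequalities $d(f^{\pm n_l}x,f^{\pm m'}x)<K\varepsilon$ hold for all $l$ and all $x$ in some neighbourhood $V$ of $C$.

Using $(*)$, choose graphs $C=C^1<C^2<\dots<C^s$, all below $C_i'$ and below the next graph of $u$. Take them so close to $C$ that $[C,C^s)\subset V$ and $\|(n_l-n_{l-1})\rho_{C^l}\|<\varepsilon'$ for all $l$. On $[C^l,C^{l+1})$, $1\le l<s$, replace $u=f^{m'}$ by $f^{n_l}$. Doing this at every $C_i$ gives $v$.
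\end{proof}

\begin{lem}\label{L:limit}
Let $u$, $\varepsilon$ and $C_i'$ be as in Lemma~\ref{L:refine}. There is $h\in\Homeo(M,\mu)$ which commutes with $f$, equals $u$ outside $\bigcup_i[C_i,C_i')$, and satisfies $d(h^{\pm1},u^{\pm1})\le 2K\varepsilon$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{L:refine} repeatedly, always staying inside $\bigcup_i[C_i,C_i')$. We obtain step maps $u=u_0,u_1,\dots$ such that the jumps of $u_n$ are less than $2^{-n}\varepsilon$ and
\[
d(u_n^{\pm1},u_{n+1}^{\pm1})\le 2^{-n}K\varepsilon.
\]
Hence $u_n\to h$ and $u_n^{-1}\to h'$ uniformly. The oscillations of $u_n^{\pm1}$ tend to zero uniformly, so $h$ and $h'$ are continuous. Passing to the limit in $u_n^{-1}u_n=u_nu_n^{-1}=\id$ gives $h'=h^{-1}$. The relations $u_nf=fu_n$ and $(u_n)_*\mu=\mu$ pass to the limit as well.
\end{proof}

\subsection{Proof of Theorem~\ref{T:smooth}}

Suppose that $f$ has a KAM family, and fix a graph $C$ in it. For $j\ge1$ choose an integer $m_j\ne0$ with $\|m_j\rho_C\|<2^{-j}$. By $(*)$ we can choose inductively graphs
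\[
C<A_j<A_j'<B_j<B_j',\qquad B_j'<A_{j-1}\ \text{ for } j\geq 2,
\]
so close to $C$ that $\|m_j\rho_{A_j}\|$ and $\|m_j\rho_{B_j}\|$ are less than $2^{-j}$, and $d(f^{\pm m_j}x,x)<2^{-j}K$ on $[C,B_j')$.

Apply Lemma~\ref{L:limit} to the step map that equals $f^{m_j}$ on $[A_j,B_j)$. It gives $h_j\in\Homeo(M,\mu)$ which commutes with $f$, is the identity outside $[A_j,B_j')$, and satisfies $d(h_j^{\pm1},\id)\le 3K2^{-j}$. On the graph $A_j'$ we have $h_j=f^{m_j}$, so $h_j\ne\id$.

The regions $[A_j,B_j')$ are disjoint. Therefore, for every $J\subset\NN$, the product $h_J=\prod_{j\in J}h_j$ and its inverse converge uniformly. The maps $h_J$ are pairwise distinct elements of the centralizer of $f$, and $h_j\to\id$. This proves the conclusion of the theorem for every map with a KAM family, and hence in dimension at least three.

Now let $p$ be an elliptic point of period $q$ satisfying Moser's twist condition. Choose a KAM family for $f^q$ in a disc $D\ni p$ such that $D,fD,\dots,f^{q-1}D$ are disjoint. The above construction gives maps $h_J$ supported in $D$ and commuting with $f^q$. The products $\prod_{i=0}^{q-1}f^ih_Jf^{-i}$ commute with $f$, are pairwise distinct, and accumulate at the identity. Applying the same argument inside an oriented disc gives the required open set on a non-orientable surface. \qed

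\section{Proof of Theorem~\ref{T:main}}\label{S:Main}

\subsection{Displaced discs}

The first part of the next lemma is the obstruction from \cite{BK}. We take a hyperbolic return map instead of a rotation. This works in every dimension and also yields the second part.

\begin{lem}\label{L:disc}
Let $U\subset M$ be open and non-empty. For every $f$ in an open dense subset of $G$ there are $q\ge1$ and a closed topological ball $B\subset U$ such that:
\begin{enumerate}[(a)]
\item $f^q$ has a fixed point in the interior of $B$ and none on $\partial B$;
\item $\inf_{n\ne0}d(f^n,\id)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with any $f\in G$. In the symplectic cases we may assume that $f$ is smooth. By Poincar\'e recurrence, an arbitrarily small ball $V\subset U$ contains a point $p$ that returns to $V$. Compose $f$ with a local map in $V$ sending the first return of $p$ to $p$. Now $p$ is periodic, say of period $q$.

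By a further perturbation supported in a tiny ball around $p$ we make $f^q$ differentiable at $p$ with hyperbolic derivative. In the symplectic cases we compose with a local map that fixes $p$ and has a suitable derivative there. In the remaining case we use local modification to make $f^q$ linear near $p$ in a volume-preserving chart.

Take coordinates $z=(u,s)$ centred at $p$ in which the derivative is $\Lambda=\Lambda_u\oplus\Lambda_s$. Both summands are non-trivial, since volume is preserved. After replacing $q$ by a multiple, we have $\|\Lambda_u^{-1}\|\le\frac14$ and $\|\Lambda_s\|\le\frac14$. Put $|z|=\max(|u|,|s|)$. After rescaling the coordinates, the ball $B=\{|z|\le1\}$ lies in $U$, and on it
\begin{equation}\label{E:box}
f^q=\Lambda+e,\qquad e=(e_u,e_s),\qquad \max_B|e|<\tfrac14 .
\end{equation}
With $q$, $B$ and $\Lambda$ fixed, \eqref{E:box} is a $C^0$-open condition on $f$. We show that it implies (a) and (b).

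The fixed points of $f^q$ in $B$ are those of the map
\[
z\mapsto\big(\Lambda_u^{-1}(u-e_u(z)),\ \Lambda_ss+e_s(z)\big).
\]
This map sends $B$ into $\frac12B$, so (a) follows from Brouwer's theorem.

Fix $s_*$ with $|s_*|=1$. On the compact convex set of all sequences $(z_j)_{j\ge0}$ in $B$, consider the continuous self-map given by
\[
u_j'=\Lambda_u^{-1}(u_{j+1}-e_u(z_j)),\qquad s_0'=s_*,\qquad s'_{j+1}=\Lambda_ss_j+e_s(z_j).
\]
By the Schauder--Tychonoff theorem it has a fixed point. This is a forward orbit of $f^q$ in $B$ with $|s_0|=1$ and $|s_j|\le\frac12$ for $j\ge1$. Hence $\inf_{j\ge1}d(f^{qj},\id)>0$. If $f^{n_i}\to\id$ with $n_i\neq0$, then $f^{q|n_i|}\to\id$, which is impossible. This proves (b).
\end{proof}

\subsection{Construction of the tower}\label{SS:tower}

Fix $k\ge1$ and a non-empty open set $\mathcal O\subset G$. We construct a non-empty open set $W\subset\mathcal O$ of maps for which most points follow a single periodic itinerary.

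Choose $f_0$ and $r>0$ such that the $2r$-ball in $G$ around $f_0$ lies in $\mathcal O$. Let $P_i$, $i\in I$, be the interiors of the top-dimensional simplices of a smooth triangulation of mesh less than $\min(r,1/k)$. We call them \emph{cells}. Their union is open, dense and of full measure. Let $\cS\subset G$ be the subgroup of maps that preserve each cell, and put
\[
\cV=\{Sf:\ S\in\cS,\ f\in G,\ d(f,f_0)<r\}.
\]
This is an open $\cS$-invariant subset of $\mathcal O$.

To $f\in G$ we associate the directed graph on $I$ with edge set
\[
E(f)=\{(i,j): f(P_i)\cap P_j\ne\emptyset\}.
\]
Each edge persists under small perturbations of $f$, and $E(Sf)=E(f)$ for $S\in\cS$. Choose $f_1\in\cV$ with the largest possible number of edges, and put $E=E(f_1)$. By maximality, the set
\[
\cV_E=\{f\in\cV: E(f)=E\}
\]
is open. It is also $\cS$-invariant.

Put $m_{ij}=\mu(P_i\cap f_1^{-1}P_j)$. This number is positive exactly when $(i,j)\in E$. The matrix $\Pi=(m_{ij}/\mu(P_i))$ is stochastic and has the positive stationary vector $(\mu(P_i))_{i\in I}$.

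\begin{lem}\label{L:primitive}
There are $L\ge1$ and $\kappa>0$ such that all the numbers $\mu(P_i)$ and all entries of the matrices $\Pi^\ell$, $\ell\ge L$, are at least $\kappa$.
\end{lem}

\begin{proof}
Since the stationary vector is positive, all states are recurrent. Thus $I$ splits into cyclic classes $I_1,\dots,I_c$, and there is a permutation $\pi$ such that every edge starting in $I_\alpha$ ends in $I_{\pi(\alpha)}$. We have to show that $c=1$.

Suppose that $c>1$. As $M$ is connected, some point lies in the closures of cells of two different classes $I_\alpha$ and $I_\beta$. Let $V$ be a small ball around this point. Choose $y\in V$ that lies in a cell of class $I_\alpha$ and such that $f_1^{-1}y$ lies in a cell. The latter cell has class $I_{\pi^{-1}(\alpha)}$. Let $\psi$ be a local map in $V$ sending $y$ into a cell of class $I_\beta$. Then $E(\psi f_1)$ contains an edge from $I_{\pi^{-1}(\alpha)}$ to $I_\beta$, which is not in $E$. But $\psi f_1\in\cV_E$ if $V$ is small enough, a contradiction.
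\end{proof}

Put $\vartheta=1-\frac1{2k}$. The itinerary of the tower is supplied by the following lemma.

\begin{lem}\label{L:word}
For every sufficiently large prime $N$ there is a closed path $\omega\colon\ZZ/N\to I$ in the graph $E$ with the following properties.
\begin{enumerate}[(a)]
\item Each edge $(i,j)$ is traversed fewer than $Nm_{ij}/\vartheta$ times.
\item Each path with fewer than $L$ edges occurs as a subpath of $\omega$.
\item Let $\sigma(t)=\lambda t+n$, $\lambda\ne0$, be an affine map of $\ZZ/N$ which is not a translation by an integer of absolute value less than $L$. Then for all $i,j\in I$ there is $t$ with $\omega_t=i$ and $\omega_{\sigma(t)}=j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega_0,\dots,\omega_{N-L}$ be the stationary Markov chain with transition matrix $\Pi$. Close it up by a path with $L$ edges from $\omega_{N-L}$ to $\omega_0$, which exists by Lemma~\ref{L:primitive}. By the ergodic theorem, (a) and (b) hold with probability tending to $1$ as $N\to\infty$.

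Fix $\sigma,i,j$ as in (c), and put $m=\lfloor N/(10L)\rfloor$. We claim that there are $t_1,\dots,t_m$ such that the $2m$ times $t_l,\sigma(t_l)$ lie in $[0,N-L]$ and are pairwise at circular distance at least $L$. Indeed, fewer than $2L$ values of $t$ have $t$ or $\sigma(t)$ outside $[0,N-L]$. Fewer than $2L$ values have $t$ and $\sigma(t)$ at distance less than $L$: for $\lambda\neq1$ the map $t\mapsto\sigma(t)-t$ is a bijection, and for $\lambda=1$ there are no such values. Finally, each choice of $t_l$ excludes fewer than $8L$ further values. So the $t_l$ can be chosen one after another.

Prescribe the symbol $i$ at the times $t_l$ and the symbol $j$ at the times $\sigma(t_l)$. Inspect these times in increasing order. By Lemma~\ref{L:primitive}, each prescribed symbol appears with conditional probability at least $\kappa$, whatever was seen before. The indicators of these $2m$ events therefore stochastically dominate independent Bernoulli variables with parameter $\kappa$. Hence the probability that no $t_l$ works is at most $(1-\kappa^2)^m$.

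There are at most $N^2|I|^2$ triples $(\sigma,i,j)$, and $N^2(1-\kappa^2)^m\to0$. Thus (c) also holds with probability tending to $1$.
\end{proof}

Fix such $N$ and $\omega$, with $N>2k$ and $N>2L$. By (a) there are pairwise disjoint compact sets
\[
F_t\subset P_{\omega_t}\cap f_1^{-1}(P_{\omega_{t+1}}),\qquad \mu(F_t)=\vartheta/N,\qquad t\in\ZZ/N .
\]
In each cell $P_i$ apply rearrangement to the families $\{f_1F_{t-1}\}$ and $\{F_t\}$, both indexed by the times $t$ with $\omega_t=i$. Given $\eta>0$, this yields $S\in\cS$ such that the map $f_2=Sf_1\in\cV_E$ satisfies
\[
\mu(f_2F_{t-1}\,\triangle\,F_t)<\eta\qquad\text{for all }t.
\]
It follows that $\mu(f_2^jF_t\,\triangle\,F_{t+j})\le|j|\eta$ for all $j\in\ZZ$.

For $f\in G$ let $Y(f)$ be the open set of points $x$ for which there is $t\in\ZZ/N$ with
\[
f^jx\in P_{\omega_{t+j}}\qquad\text{for all }|j|\le kN .
\]
We call such a $t$ a \emph{phase} of $x$. By the last estimate, $\mu(Y(f_2))\ge\vartheta-N(kN+1)^2\eta$, and we choose $\eta$ so that this exceeds $1-1/k$. Any compact subset of $Y(f)$ lies in $Y(f')$ for all $f'$ close to $f$. Hence
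\[
W=\{f\in\cV_E:\ \mu(Y(f))>1-1/k\}
\]
is a non-empty open subset of $\mathcal O$.

\begin{prop}\label{P:closure}
Let $f\in W$ and $Y=Y(f)$. Let $g$ be a homeomorphism of $M$ such that $g(Y)\cap Y\ne\emptyset$ and $gf^ag^{-1}=f^b$, where $0<|a|,|b|\le k$.
\begin{enumerate}[(i)]
\item If $a\ne b$, then $\diam M\le w_g(1/k)+2/k$.
\item If $a=b$, then $d(g,f^n)\le w_g(1/k)+1/k$ for some $n\in\ZZ$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $x\in Y$ with $gx\in Y$, and let $t_0$ and $t_1$ be phases of $x$ and $gx$. For $0\le j<N$ we have
\[
f^{aj}x\in P_{\omega_{t_0+aj}},\qquad g(f^{aj}x)=f^{bj}(gx)\in P_{\omega_{t_1+bj}}.
\]
As $N$ is a prime greater than $2k$, the residue $t=t_0+aj$ runs over $\ZZ/N$. Put $\lambda=b/a\in\ZZ/N$ and $\sigma(t)=t_1+\lambda(t-t_0)$. We obtain points $x_t$ such that
\begin{equation}\label{E:shift}
x_t\in P_{\omega_t},\qquad gx_t\in P_{\omega_{\sigma(t)}}\qquad\text{for all }t\in\ZZ/N .
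\end{equation}

Suppose that $a\ne b$. Then $\lambda\ne1$. By Lemma~\ref{L:word}(c) and \eqref{E:shift}, the image under $g$ of any one cell meets every cell. This gives (i).

Suppose that $a=b$. Then $\sigma(t)=t+n$ for an integer $n$ with $|n|<N/2$. Let $y$ be a point whose whole $f$-orbit lies in the union of the cells, say $y\in P_i$ and $f^ny\in P_j$. We claim that
\[
\omega_t=i\quad\text{and}\quad\omega_{t+n}=j\qquad\text{for some }t.
\]
If $|n|\ge L$, this is Lemma~\ref{L:word}(c). If $|n|<L$, the itinerary of the orbit segment between $y$ and $f^ny$ is a path in $E(f)=E$ with $|n|$ edges, and Lemma~\ref{L:word}(b) applies.

For this $t$, the points $y,x_t$ lie in $P_i$ and the points $gx_t,f^ny$ lie in $P_j$. Hence
\[
d(gy,f^ny)\le d(gy,gx_t)+d(gx_t,f^ny)\le w_g(1/k)+1/k .
\]
The points $y$ under consideration have full measure, so they are dense. This gives (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

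Let $W_k$ be the union of the sets $W$ constructed in Section~\ref{SS:tower} for all non-empty open sets $\mathcal O\subset G$. It is open and dense. Let $f$ belong to all the sets $W_k$, and to the open dense sets of Lemma~\ref{L:disc} for all $U$ in a countable basis of $M$. Such maps are generic. By Lemma~\ref{L:disc}(b), $f$ has infinite order.

Let $g$ be as in (i). Since $g$ is not singular, there is a measure $\nu$ of mass $c>0$ with $\nu\le\mu$ and $\nu\le g_*\mu$. Take $k>\max(|a|,|b|,2/c)$, and let $Y$ be the set given by the inclusion $f\in W_k$. If $g(Y)$ were disjoint from $Y$, then $g^{-1}(Y)\subset M\setminus Y$, and so
\[
c=\nu(Y)+\nu(M\setminus Y)\le g_*\mu(Y)+\mu(M\setminus Y)<2/k.
\]
This is false, so Proposition~\ref{P:closure} applies for all large $k$.

We have $w_g(1/k)\to0$. Therefore $a=b$, and there are integers $n_k$ such that $f^{n_k}\to g$ uniformly. The homeomorphisms of $M$ form a topological group, so $f^{n_{k+1}-n_k}\to\id$. By Lemma~\ref{L:disc}(b) the sequence $n_k$ is eventually constant. Thus $g$ is a power of $f$, which proves (i).

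For (ii) we argue as in \cite{BK}. Let $g_t$ be a continuous flow commuting with $f$. For a basic open set $U$, take $q$, $B\subset U$ and a fixed point $p$ of $f^q$ in the interior of $B$, as in Lemma~\ref{L:disc}(a). The flow line of $p$ is connected and consists of fixed points of $f^q$. It cannot cross $\partial B$, so $d(g_tp,p)\le\diam U$ for all $t$. Letting $U$ shrink to an arbitrary point $x$, we get $g_tx=x$.

Finally, if $h\in\Homeo(M,\mu)$ and $h^m=f$, then $h$ commutes with $f$, so $h=f^n$. Then $nm=1$, because $f$ has infinite order. Non-conjugacy to the inverse is the case $a=1$, $b=-1$ of (i). \qed

\section{Final remarks}

The two theorems give opposite answers about one and the same centralizer, taken in $\Homeo(M,\mu)$. A $C^0$-small perturbation can thread almost all of $M$ onto one tower, and then a commuting map has to use a single exponent everywhere. A $C^\infty$-small perturbation cannot destroy a KAM family, and across such a family the exponent is free to change.

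\begin{rem}
By Theorem~\ref{T:smooth}, a proof that $C^\infty$-generic volume-preserving diffeomorphisms have trivial smooth centralizer must use some regularity of the commuting map. Continuity together with preservation of volume is not enough.
\end{rem}

In Theorem~\ref{T:main}(i) the hypothesis on $g$ is used only to make $g(Y)$ meet $Y$. We do not know whether it can be dropped.

\begin{qsnonum}
Does a generic element of $\Homeo(M,\mu)$ commute with some singular homeomorphism?
\end{qsnonum}

Theorem~\ref{T:main} shows that the squares form a meagre subset of $G$. The argument needs the modulus of continuity of the root, so it does not control the closure of this subset.

\begin{qsnonum}
Suppose that $\dim M\ge3$. Is the set of squares nowhere dense in $G$?
\end{qsnonum}

\end{document}
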